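\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Classification of Ancient Free Boundary CSF]{Classification of All Ancient Solutions to Free Boundary Curve Shortening Flow in Bounded Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all ancient free boundary curve shortening flows in a smooth bounded convex planar domain, assuming neither convexity, embeddedness nor a length bound for the evolving curves. Up to time translation, each boundary point is the extinction point of exactly one such flow. The other flows are the orthogonal chords and a family of eternal solutions connecting them, which we list.
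\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Under curve shortening flow, a family of immersed planar curves $\Gamma_t=X(M,t)$ moves with velocity equal to its curvature vector,
\[
\partial_tX=\vec\kappa .
\]
Closed embedded curves contract to round points, by the theorems of Gage--Hamilton \cite{GH} and Grayson \cite{Gr}. Solutions defined on a time interval $(-\infty,T)$ are known as \emph{ancient}, and as \emph{eternal} when $T=\infty$. In the plane they have been classified when they are convex \cite{DHS,BLT}, and when they are embedded and have finite entropy \cite{CSSZ}.

Throughout this paper, $\Omega\subset\R^2$ is a compact convex domain with smooth boundary and outward unit normal $N$. The curvature $\kappa^\Omega$ of $\partial\Omega$ may vanish, and $\partial\Omega$ may contain segments. An \emph{arc} is a smooth immersion of $[0,1]$ into $\Omega$ which meets $\partial\Omega$ exactly at its endpoints, and does so orthogonally. By a \emph{solution} we mean a smooth family of arcs evolving by the free boundary curve shortening flow
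\begin{equation}\label{eq:flow}
\begin{cases}
\partial_tX=\vec\kappa &\text{on } [0,1],\\
X\in\partial\Omega,\quad \Gamma_t\perp\partial\Omega &\text{on } \{0,1\}.
\end{cases}
\end{equation}
Solutions which differ by a reparametrisation are identified. (Closed curves need not be considered, since comparison with a shrinking circle shows that none of them is ancient in $\Omega$.) The stationary solutions are the chords meeting $\partial\Omega$ orthogonally at both ends. As in \cite{BBC}, we call these \emph{diameters}. The basic theory of \eqref{eq:flow} is due to Stahl \cite{St1,St2}, and Langford and Zhu \cite{LZ} proved that an embedded solution either contracts to a boundary point in finite time or converges to a diameter (see also \cite{BS}).

Bourni and Langford \cite{BL} classified the \emph{convex} ancient solutions in the disc, that is, those with $\kappa\geq0$ for a suitable orientation. Bourni, Burns and Catron \cite{BBC} extended this to strictly convex domains, where each side of each diameter carries one non-stationary convex ancient solution. Beyond the convex case, Bourni and Franz \cite{BF} showed that a free boundary minimal hypersurface of Morse index $I$ is the backward limit of an $I$-parameter family of ancient mean curvature flows, and that this family contains every flow which converges to it sufficiently fast. They pose the problem of classifying the ancient solutions in a given ambient space without assuming backward convergence. The related results for closed curves, on the sphere \cite{CM} and on warped products \cite{GL}, assume embeddedness and some control on the length as $t\to-\infty$.

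We solve this problem for every $\Omega$ as above. Let $\Theta\subset\R/\pi\Z$ be the set of directions of the diameters of $\Omega$. It is closed and has at least two elements, and we call the components of its complement \emph{gaps}. Parallel diameters have the same length. We shall see that the lengths at the two ends of a gap are different, so that each gap has a \emph{longer end} and a \emph{shorter end}. An eternal solution \emph{turns through} a gap $I$ if its tangent angle, chosen continuously, converges as $t\to\pm\infty$ to the two endpoints of a lift of $I$ to $\R$.

\begin{thm}\label{thm:main}
Modulo time translation, the maximal ancient solutions to the free boundary curve shortening flow in $\Omega$ are the following.
\begin{enumerate}
\item[(a)] The diameters of $\Omega$.
\item[(b)] For each $z\in\partial\Omega$, exactly one solution which contracts to $z$ in finite time.
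\item[(c)] For each gap $I$ and each diameter $D$ whose direction is the shorter end of $I$, exactly one eternal solution which turns through $I$ and converges to $D$ as $t\to\infty$.
\end{enumerate}
All of them are embedded and converge smoothly to a diameter as $t\to-\infty$.
\end{thm}

We say that a solution \emph{emanates} from its backward limit. Theorem \ref{thm:main} rests on a second description, which identifies the space of ancient solutions on $(-\infty,0]$ with the open M\"obius band of pairs of distinct boundary points.

\begin{thm}\label{thm:endpoints}
For any two distinct points $p,q\in\partial\Omega$, there is exactly one ancient solution $\{\Gamma_t\}_{t\leq0}$ such that $\Gamma_0$ has endpoints $p$ and $q$. It depends continuously on $(p,q)$, in the topology of smooth convergence on compact time intervals.
\end{thm}

Finally, we decide which of these solutions are convex.

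\begin{thm}\label{thm:convex}
Let $D$ be a diameter of $\Omega$.
\begin{enumerate}
\item[(a)] Modulo time translation, exactly one non-stationary convex ancient solution emanates from $D$ into a given side of $D$, unless that side contains another diameter, in which case none does.
\item[(b)] A non-convex ancient solution emanates from $D$ if and only if the direction of $D$ is the longer end of a gap.
\end{enumerate}
In particular, every ancient solution in $\Omega$ is convex if and only if $\Omega$ has constant width.
\end{thm}

When $\Omega$ is strictly convex any two diameters cross, so part (a) contains the main theorem of \cite{BBC}. If such a domain has finitely many diameters, say $k$, then there are exactly $k$ non-stationary eternal solutions, and all but $2k$ of the solutions in Theorem \ref{thm:main}(b) are non-convex. Their backward limits are identified in Proposition \ref{prop:portrait}. In the disc, on the other hand, the classification of \cite{BL} holds without the convexity hypothesis. The boundedness of $\Omega$ cannot be dropped: in a half-plane, the shrinking semicircle and the half Angenent ovals can all contract to the same point.

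In Section \ref{sec:existence} we construct ancient solutions with prescribed endpoints. As in \cite{BL,BBC} they are limits of very old solutions, which we select here by a degree argument. In Section \ref{sec:height} we show that the height of an arbitrary ancient solution over a diameter cannot oscillate. This bounds the length, and then the dissipation of length yields a backward limit, as in \cite{CM}. In Section \ref{sec:uniqueness} we prove that two ancient solutions meet at most once, and deduce both uniqueness statements. The same fact is behind the study of eternal and convex solutions in Sections \ref{sec:eternal} and \ref{sec:convex}. The use of nodal domains and zero numbers to describe the bounded ancient solutions of a scalar parabolic equation comes from the theory of reaction-diffusion equations; see Matano \cite{Ma}, Henry \cite{He} and Brunovsk\'y \cite{Br}.

\section{Existence}\label{sec:existence}

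We write $s$ for arclength, $\tau=(\cos\theta,\sin\theta)$ for the unit tangent, $\kappa=\theta_s$ and $\Delta=\partial_s^2$. At an endpoint, $\partial_N=\pm\partial_s$ is the outward derivative. We let $L$ be the length and $E=\int\kappa^2\,ds$. Along any solution, and for any $a\in\R^2$,
\begin{equation}\label{eq:evolution}
\begin{gathered}
(\partial_t-\Delta)X=0,\qquad (\partial_t-\Delta)|X-a|^2=-2,\qquad L'=-E,\\
\partial_t\partial_s=\partial_s\partial_t+\kappa^2\partial_s,\qquad(\partial_t-\Delta)\kappa=\kappa^3,\qquad \partial_N\kappa=\kappa^\Omega\kappa .
\end{gathered}
\end{equation}
Distances between arcs are measured using constant speed parametrisations. An oriented embedded arc divides $\Omega$ into a \emph{left} and a \emph{right} region.

\subsection{Preliminaries}

Every embedded arc $\Sigma$ has an \emph{adapted chart} $\Psi:[0,1]\times(-\e,\e)\to\Omega$, in which $\Sigma$ is the graph of the zero function, and the graphs $x\mapsto\Psi(x,f(x,t))$ form a solution exactly when
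\begin{equation}\label{eq:graph}
f_t=A(x,f,f_x)f_{xx}+A_0(x,f,f_x),\qquad f_x(0,t)=f_x(1,t)=0.
\end{equation}
Here $A>0$ and $A_0$ are smooth. The difference $w$ of two solutions of \eqref{eq:graph} therefore satisfies a linear problem
\begin{equation}\label{eq:linear}
\cP w:=w_t-aw_{xx}-bw_x-cw=0,\qquad w_x(0,t)=w_x(1,t)=0,
\end{equation}
with $a>0$. These charts, as well as Lemmas \ref{lem:dependence}, \ref{lem:intersection} and \ref{lem:diameters} below, are standard. Details are given in the appendix.

\begin{lem}\label{lem:dependence}
Every embedded arc $\Sigma$ is the initial curve of a unique maximal solution $\{\Gamma_t\}_{t\in[0,T)}$, which is embedded, and smooth for $t>0$. Given $0<t_1<t_2<T$, the solutions starting in some $C^1$ neighbourhood of $\Sigma$ exist on $[0,t_2]$ and obey uniform bounds for all derivatives on $[t_1,t_2]$. As their initial curves tend to $\Sigma$ in $C^1$, they converge to $\Gamma$, uniformly on $[0,t_2]$ and smoothly on $[t_1,t_2]$.
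\end{lem}

\begin{thm}[Langford--Zhu \cite{LZ}]\label{thm:LZ}
Let $\{\Gamma_t\}_{t\in[0,T)}$ be a maximal embedded solution. If $T=\infty$, then $\Gamma_t$ converges smoothly to a diameter as $t\to\infty$. If $T<\infty$, then $\Gamma_t$ converges to a point $z\in\partial\Omega$, and $(\Gamma_t-z)/\sqrt{2(T-t)}$ converges smoothly to the unit semicircle in the tangent half-plane of $\Omega$ at $z$.
\end{thm}

In the second case one of the two regions shrinks to $z$, and we say that the solution \emph{collapses to the left} or \emph{to the right} accordingly.

A \emph{contact} between two embedded arcs is a common point at which their tangent lines agree. Note that a common endpoint is always a contact.

\begin{lem}\label{lem:intersection}
Let $\Gamma$ and $\Gamma'$ be distinct embedded solutions on an open time interval. Then $n(t)=\#(\Gamma_t\cap\Gamma'_t)$ is finite and non-increasing. If there is a contact at time $t_0$, then $n(t)>n(t')$ whenever $t<t_0<t'$.
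\end{lem}

\begin{remark}\label{rem:once}
The contact times thus form a discrete set. Suppose that $\Gamma$ and $\Gamma'$ are ancient, and that $n(t)\leq1$ at every sufficiently negative time without a contact. It follows that $n\leq1$ at all times and that there is at most one contact time. If there is one, then before it the curves cross transversally at a single interior point, and after it they are disjoint.
\end{remark}

\begin{lem}\label{lem:diameters}
The set of diameters is compact. Two distinct diameters either cross transversally at an interior point, or are disjoint, parallel and of equal length; the latter is impossible if $\Omega$ is strictly convex. The set $\Theta$ has at least two elements, and $\Theta=\R/\pi\Z$ if and only if $\Omega$ has constant width.
\end{lem}

\subsection{Barriers}

We need two comparison statements.

\begin{lem}\label{lem:area}
The area of the region between two disjoint embedded solutions is non-decreasing. In particular, they cannot converge to the same diameter as $t\to\infty$.
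\end{lem}

\begin{proof}
The region is a quadrilateral with four right angles. Let $S$ be the union of its two sides on $\partial\Omega$, and let $\nu$ be its inward normal. By the Gauss--Bonnet theorem, the derivative of its area is
\[
-\int_{\Gamma_t\cup\Gamma_t'}\langle\vec\kappa,\nu\rangle\,ds=\int_S\kappa^\Omega\,ds\geq0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:small}
There is an $r_0=r_0(\Omega)>0$ with the following property. If $z\in\partial\Omega$, $r\leq r_0$ and $\Gamma_{t_0}\subset B_r(z)$, then $\Gamma_t\subset B_{3r}(z)$ for all $t\geq t_0$, and the solution does not exist beyond time $t_0+2r^2$.
\end{lem}

\begin{proof}
Set $a=z+rN(z)$, so that $B_r(z)\subset B_{2r}(a)\subset B_{3r}(z)$. For $p\in\partial\Omega\cap B_{4r}(z)$ and $r$ small,
\[
\langle p-a,N(p)\rangle=\langle p-z,N(p)\rangle-r\langle N(z),N(p)\rangle\leq Cr^2-\tfrac r2<0 .
\]
So $\partial_N|X-a|^2<0$ as long as $\Gamma_t\subset B_{4r}(z)$. By \eqref{eq:evolution} and the maximum principle, $|X-a|^2+2(t-t_0)$ remains less than $4r^2$.
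\end{proof}

\begin{remark}\label{rem:open}
Suppose that an embedded solution collapses to the left, at a point $z$ and a time $T$. Given a small $r$, choose $t_1<T$ with $\Gamma_{t_1}\subset B_r(z)$. By Lemmas \ref{lem:dependence} and \ref{lem:small}, any solution with a sufficiently close initial curve lies in $B_{3r}(z)$ from time $t_1$ on, together with its left region, and has a finite lifetime. Hence collapsing to the left (or right) is an open condition on the initial curve, and the extinction point depends continuously on that curve.
\end{remark}

\subsection{Old-but-not-ancient solutions}

We first show that a length bound is enough to take limits of very old solutions.

\begin{lem}\label{lem:energy}
Given $L_0,\delta>0$, there is an $\e>0$ such that every arc with $L\leq L_0$ and $E\leq\e$ is within $\delta$ of a diameter in $C^1$.
\end{lem}

\begin{proof}
Consider a sequence of arcs with $L\leq L_0$ and $E\to0$. The oscillation of $\theta$ is at most $\sqrt{L_0E}$. Hence, along a subsequence, $\tau$ converges uniformly to a constant $\tau_0$, and the arcs converge in $C^1$ to an affine map. At its two endpoints $N=-\tau_0$ and $N=\tau_0$ respectively. The limit is therefore non-constant, and is a diameter.
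\end{proof}

\begin{lem}\label{lem:compact}
Let $\{\Gamma^j_t\}_{t\in[-T_j,0]}$ be embedded solutions with $T_j\to\infty$, with lengths at most $L_0$, and with $\inf_j\diam\Gamma^j_0>0$. Then a subsequence converges, smoothly on compact subsets of $(-\infty,0]$, to an embedded ancient solution.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:dependence} to the compact set of diameters. We obtain a $\delta>0$ such that every solution starting within $\delta$ of a diameter in $C^1$ obeys uniform derivative bounds on the time interval $[1,2]$, and is so close to a diameter there that all limits of its time-slices are embedded arcs. Let $\e$ be given by Lemma \ref{lem:energy}, and fix $K>L_0/\e$.

Let $k$ be a positive integer and let $j$ be large. Since $L'=-E$, the solution $\Gamma^j$ has $E\leq\e$ at some time $t\in[-k-K-2,-k-2]$. The interval $[t+1,t+2]$ contains an integer $t_k\leq-k$. After passing to a subsequence, $t_k$ is independent of $j$ and $\Gamma^j_{t_k}$ converges smoothly to an embedded arc. Let $\{\Gamma_t\}_{t\in[t_k,T)}$ be the maximal solution starting from this arc. If $T\leq0$, then Theorem \ref{thm:LZ} and Remark \ref{rem:open} give $\diam\Gamma^j_0\to0$, contrary to our assumption. So $T>0$, and $\Gamma^j\to\Gamma$ smoothly on $[t_k+1,0]$. A diagonal argument in $k$ finishes the proof.
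\end{proof}

\begin{prop}\label{prop:existence}
For any distinct $p,q\in\partial\Omega$, there is an ancient solution $\{\Gamma_t\}_{t\leq0}$ such that $\Gamma_0$ has endpoints $p$ and $q$.
\end{prop}

\begin{proof}
Let $G(p,q)$ be the hyperbolic geodesic of $\Omega$ from $p$ to $q$, that is, the image under a Riemann map of a circular arc or segment orthogonal to the unit circle. The Riemann map extends to a diffeomorphism of the closed disc onto $\Omega$. Hence the $G(p,q)$ are embedded arcs of uniformly bounded length, they depend continuously on $(p,q)$, and $\diam G(p,q)\to0$ as $|p-q|\to0$.

The ordered pairs $(p,q)$ with $p\neq q$ form an open annulus. Compactify it to a sphere $S^2$ by adding two points $o_l$ and $o_r$, corresponding to the ends at which the part of $\partial\Omega$ to the left, respectively right, of $G(p,q)$ has length tending to zero. For $t\geq0$, define $F_t:S^2\to S^2$ as follows. It fixes $o_l$ and $o_r$. If the solution starting from $G(p,q)$ still exists at time $t$, then $F_t(p,q)$ is its ordered pair of endpoints at that time. Otherwise $F_t(p,q)$ is $o_l$ or $o_r$, according to the side to which the solution has collapsed.

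The map $F:S^2\times[0,\infty)\to S^2$ is continuous. This follows from Lemma \ref{lem:dependence} before the extinction time, from Remark \ref{rem:open} at and after it, and from Lemma \ref{lem:small} at $o_l$ and $o_r$. As $F_0$ is the identity, every $F_t$ has degree one and is surjective. After a time translation we obtain, for every $j$, an embedded solution on $[-j,0]$ with endpoints $p$ and $q$ at time $0$. These solutions have uniformly bounded length, so Lemma \ref{lem:compact} applies.
\end{proof}

\section{The Height and the Backward Limit}\label{sec:height}

In this section $\Gamma$ is an arbitrary ancient solution, which may have self-intersections. We fix $R$ such that $\Omega\subset B_R(0)$. Our main tool is the following consequence of the maximum principle, in which $\partial_n$ denotes $-\partial_x$ at $x=0$ and $\partial_x$ at $x=1$.

\begin{lem}\label{lem:nodal}
Let $\cP=\partial_t-a\partial_x^2-b\partial_x-c$ have smooth coefficients on $[0,1]\times(-\infty,t_0]$, with $a>0$. Suppose that $\cP\psi>\e\psi$ for some $\e>0$ and some smooth function $\psi$ which is bounded between two positive constants. Let $w$ be a bounded smooth solution of $\cP w=0$ such that $\partial_nw\geq\beta w$ at $x=0,1$, where $\beta$ is continuous. Then there are no $x_1<x_2<x_3$ with
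\[
w(x_1,t_0)<0,\qquad w(x_2,t_0)>0,\qquad w(x_3,t_0)<0 .
\]
\end{lem}

\begin{proof}
Suppose that such points exist. Fix $t_1<t_0$, and let $V_i$ be the component of $\{w\neq0\}$ in the rectangle $[0,1]\times[t_1,t_0]$ which contains $(x_i,t_0)$.

We claim that $V_1$ and $V_3$ both meet $\{t=t_1\}$. Let $\chi=\exp(K(x-\frac12)^2+K't)$. Taking first $K$ and then $K'$ large, we have $\partial_n\chi>\beta\chi$ and $\cP\chi>0$ on the rectangle. For $i=1,3$, the function $-w/\chi$ attains its maximum $m>0$ over $\overline{V_i}$ at a point of $V_i$. There $h=w+m\chi$ has a local minimum equal to zero. If this point has $x\in\{0,1\}$, then $\partial_nh\leq0$, whereas $\partial_nh>\beta h=0$. If it has $0<x<1$ and $t>t_1$, then $\cP h\leq0$, whereas $\cP h=m\cP\chi>0$. So it lies on $\{t=t_1\}$, which proves the claim.

Thus $(x_1,t_0)$ and $(x_3,t_0)$ are joined to the bottom of the rectangle by paths on which $w<0$. Any path from $(x_2,t_0)$ to one of the vertical sides meets one of these, so $V_2$ is disjoint from the vertical sides. The function $e^{-\e(t-t_1)}\psi$ is a strict supersolution. Arguing as before, the quotient of $w$ by this function attains its maximum over $\overline{V_2}$ on $\{t=t_1\}$. Hence
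\[
0<w(x_2,t_0)\leq\frac{\sup\psi}{\inf\psi}\,e^{-\e(t_0-t_1)}\sup|w| ,
\]
which is false when $t_1$ is sufficiently negative.
\end{proof}

\begin{prop}\label{prop:length}
The length of $\Gamma_t$ is bounded by a constant depending only on $\Omega$. Moreover, the height of $\Gamma_t$ over any diameter changes sign at most once.
\end{prop}

\begin{proof}
Let $D$ be a diameter, let $y$ be the signed distance from the line containing it, and let $e=\nabla y$. The orthogonal projection $p'$ of a point $p\in\partial\Omega$ to this line lies in $D$, so convexity gives
\[
y(p)\langle e,N(p)\rangle=\langle p-p',N(p)\rangle\geq0 .
\]
The only zeros of $y|_{\partial\Omega}$ are the ends of $D$. They are simple, and $\langle e,N\rangle$ vanishes at them. Therefore $\langle e,N\rangle=\beta y$ for a smooth function $\beta\geq0$ on $\partial\Omega$.

Now regard $y$ as a function on the solution, and let $c\geq0$ be a constant. Then
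\[
(\partial_t-\Delta)(y-c)=0,\qquad \partial_N(y-c)=\beta y\geq\beta(y-c).
\]
By \eqref{eq:evolution}, $\psi=2R^2-|X|^2$ satisfies $(\partial_t-\Delta)\psi=2$ and $R^2\leq\psi\leq2R^2$. So Lemma \ref{lem:nodal} applies to $y-c$, and in the same way to $-y-c$. The case $c=0$ shows that $y$ changes sign at most once.

Since $c\geq0$ is arbitrary, each of the functions $y^\pm=\max\{\pm y,0\}$ satisfies
\[
y^\pm(x_2,t)\leq\max\{y^\pm(x_1,t),y^\pm(x_3,t)\}\qquad\text{whenever }x_1<x_2<x_3 .
\]
It is thus non-increasing up to a minimum point and non-decreasing after it. Consequently
\[
\int_{\Gamma_t}|\langle\tau,e\rangle|\,ds=\int_{\Gamma_t}|y_s|\,ds\leq2\max_\Omega y^++2\max_\Omega y^-\leq2\diam\Omega .
\]
By Lemma \ref{lem:diameters} this holds for two linearly independent vectors $e$, which bounds the length.
\end{proof}

\begin{prop}\label{prop:backward}
The solution $\Gamma$ is embedded, and $\Gamma_t$ converges smoothly to a diameter as $t\to-\infty$.
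\end{prop}

\begin{proof}
By Proposition \ref{prop:length}, $E=-L'$ is integrable near $-\infty$. Given $t_j\to-\infty$, we can therefore choose $t_j'\in[t_j-2,t_j-1]$ with $E(t'_j)\to0$. By Lemmas \ref{lem:energy} and \ref{lem:dependence}, a subsequence of $\Gamma_{t_j}$ converges smoothly to a diameter. In particular $\Gamma_t$ is embedded for all sufficiently negative $t$, and hence for all $t$.

It remains to show that the limit is unique, and we may assume that $\Gamma$ is not stationary. Let $D$ be any diameter. At a time without a contact, $\Gamma_t$ meets $D$ at most once, by Proposition \ref{prop:length}. So, by Remark \ref{rem:once}, the endpoint $X(1,t)$ coincides with an end of $D$ for at most one value of $t$. The limit points of $X(1,t)$ as $t\to-\infty$ form a connected subset of $\partial\Omega$ consisting of ends of diameters. Suppose that it is not a single point, and choose four points $p_1,\dots,p_4$ of it in cyclic order. The endpoint travels infinitely often between small neighbourhoods of $p_1$ and $p_3$. It then passes infinitely often through $p_2$ or $p_4$, which we have just excluded. Hence $X(1,t)$ converges. As a diameter is determined by either of its ends, $\Gamma_t$ converges too.
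\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

From now on, all ancient solutions are extended to their maximal time intervals.

\subsection{Prescribed endpoints}

Let $\Psi(x,\xi)$ be a chart adapted to a diameter $D$, and let $\rho(x)>0$ be the component of $\partial_\xi\Psi(x,0)$ normal to $D$. To first order in $f$, the graph of $f$ has normal velocity $\rho f_t$ and curvature $(\rho f)_{ss}$, where $s$ is arclength on $D$. The linearisation of \eqref{eq:graph} at $f=0$ is therefore
\begin{equation}\label{eq:jacobi}
f_t=\cL f:=\rho^{-1}(\rho f)_{ss},\qquad f_x(0,t)=f_x(1,t)=0 .
\end{equation}
If two solutions emanate from $D$, then the coefficients of the operator $\cP$ in \eqref{eq:linear} converge smoothly to those of $\partial_t-\cL$ as $t\to-\infty$.

\begin{prop}\label{prop:once}
Two distinct ancient solutions have at most one common point at each time, and at most one contact time. If there is a contact time, then they cross transversally at a single interior point before it, and are disjoint after it.
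\end{prop}

\begin{proof}
We verify the hypothesis of Remark \ref{rem:once}. If the backward limits are different, it follows from Proposition \ref{prop:backward} and Lemma \ref{lem:diameters}.

Suppose that both solutions emanate from $D$. For sufficiently negative times they are graphs in the adapted chart, and their difference $w$ is a bounded solution of \eqref{eq:linear}. The function $\psi(x)=(2R^2-|\Psi(x,0)|^2)/\rho(x)$ is positive and satisfies $-\cL\psi=2/\rho$. Hence $\cP\psi>\e\psi$ for some $\e>0$ and all sufficiently negative $t$. By Lemma \ref{lem:nodal}, applied to $w$ and $-w$, the function $w(\cdot,t)$ changes sign at most once for such $t$. In the absence of a contact its zeros are simple and interior, so there is at most one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endpoints}]
Existence is Proposition \ref{prop:existence}. Two ancient solutions with the same endpoints at time $0$ have two common points, so they coincide by Proposition \ref{prop:once}. Continuity follows from uniqueness, Proposition \ref{prop:length} and Lemma \ref{lem:compact}.
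\end{proof}

We denote this solution, oriented from $p$ to $q$, by $\Gamma^{p,q}$. Observe that
\begin{equation}\label{eq:proper}
\diam\Gamma_0^{p,q}\to0\quad\text{as }|p-q|\to0 ,
\end{equation}
since otherwise Lemma \ref{lem:compact} would produce an embedded arc with equal endpoints.

\subsection{Prescribed extinction point}

\begin{prop}\label{prop:extinction}
For each $z\in\partial\Omega$, exactly one ancient solution contracts to $z$ at time $0$.
\end{prop}

\begin{proof}
We begin with existence. Fix a small $r>0$, and let $p^\e$ be the boundary point at counterclockwise distance $\e$ from $p\in\partial\Omega$. If $\e$ is small, then \eqref{eq:proper} and Lemma \ref{lem:small} show that, for every $p$, the solution $\Gamma^{p,p^\e}$ contracts to a point $\zeta(p)$ with $|\zeta(p)-p|\leq3r$. The map $\zeta:\partial\Omega\to\partial\Omega$ is continuous by Theorem \ref{thm:endpoints} and Remark \ref{rem:open}. Being close to the identity, it is surjective.

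Now suppose that two distinct ancient solutions $\Gamma$ and $\Gamma'$ contract to $z$ at time $0$. Take $z$ as the origin, let $\omega\in(-\frac\pi2,\frac\pi2)$ be the polar angle measured from $-N(z)$, and put $r=\sqrt{-2t}$. We only consider times close to $0$.

By Theorem \ref{thm:LZ}, the curvature of $\Gamma_t$ does not vanish, and these curves foliate a punctured neighbourhood of $z$ in $\Omega$. Let $U$ be the arrival time, defined by $U=t$ on $\Gamma_t$. In any closed sector $|\omega|\leq\omega_1<\frac\pi2$, the parabolic rescalings of $\Gamma$ are radial graphs which converge smoothly to the shrinking circle. By the implicit function theorem,
\begin{equation}\label{eq:arrival}
\lambda^{-2}U(\lambda p)\to-\tfrac12|p|^2\qquad\text{as }\lambda\to0,
\end{equation}
smoothly on compact subsets of the open half-plane.

Let $v$ be the restriction of $U$ to $\Gamma'_t$. For the rest of the proof $s$, $\tau$ and $\kappa$ refer to $\Gamma'$. Every time translate of $\Gamma$ is different from $\Gamma'$. So, by Proposition \ref{prop:once}, $\Gamma'_t$ meets each level set of $U$ at most once, and $v(\cdot,t)$ is strictly monotone. The direction of monotonicity is independent of $t$ by continuity, and we orient $\Gamma'$ so that
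\[
g:=v_s=\langle\nabla U,\tau\rangle\geq0 .
\]

Next we derive an equation for $g$. Let $m=\nabla U/|\nabla U|$, let $e$ be a unit tangent field to the level sets of $U$, and write $\tau=\cos\alpha\,e+\sin\alpha\,m$. Then $g=|\nabla U|\sin\alpha$. By \eqref{eq:evolution}, $(\partial_t-\Delta)v=-\nabla^2U(\tau,\tau)$. The same identity along $\Gamma$ gives $\nabla^2U(e,e)=-1$. Hence
\[
(\partial_t-\Delta)v=1+Bg,\qquad B:=-\frac{\sin\alpha\,\big(1+\nabla^2U(m,m)\big)+2\cos\alpha\,\nabla^2U(e,m)}{|\nabla U|},
\]
and differentiating with respect to $s$ yields
\[
\mathcal Qg:=g_t-g_{ss}-Bg_s-(B_s+\kappa^2)g=0 .
\]
Since $g(\cdot,t)$ never vanishes identically, the strong maximum principle gives $g>0$ away from the endpoints.

Let $\omega_0=\frac{\sqrt2\pi}{3}$, which is less than $\frac\pi2$. By \eqref{eq:arrival} and Theorem \ref{thm:LZ} applied to $\Gamma'$, the following hold uniformly on $\Gamma'_t\cap\{|\omega|\leq\omega_0\}$ as $t\to0$:
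\begin{equation}\label{eq:orders}
\begin{gathered}
g=o(r),\qquad B=o(r^{-1}),\qquad B_s=o(r^{-2}),\qquad r^2\kappa^2=1+o(1),\\
r^2\omega_s^2=1+o(1),\qquad \omega_{ss}=o(r^{-2}),\qquad\omega_t=o(r^{-2}).
\end{gathered}
\end{equation}
The function $H(\omega)=\cos(\sqrt2\,\omega)+\frac12$ vanishes at $\pm\omega_0$ and satisfies $H''+2H=1$. As $r_t=-1/r$, we obtain from \eqref{eq:orders} that
\[
\mathcal Q\big(rH(\omega)\big)=\frac{-H''-2H+o(1)}{r}=\frac{-1+o(1)}{r}<0
\]
for $|\omega|\leq\omega_0$ and $t\in[t_1,0)$, provided $t_1$ is close to $0$. Choose $c>0$ such that $g\geq crH$ in this sector at time $t_1$. The inequality also holds where $\omega=\pm\omega_0$, so by the maximum principle it holds for all $t\in[t_1,0)$. At $\omega=0$ it reads $g\geq\frac32cr$, which contradicts $g=o(r)$.
\end{proof}

\section{Eternal Solutions}\label{sec:eternal}

We identify the universal cover of $\partial\Omega$ with $\R$ by means of counterclockwise arclength, and let $\vartheta:\R\to\R$ be the angle of $N$, a continuous non-decreasing function. Given an oriented embedded solution, let $P(t)$ and $Q(t)$ be continuous lifts of $X(1,t)$ and $X(0,t)$ with $P<Q<P+|\partial\Omega|$. Then $[P,Q]$ covers the part of $\partial\Omega$ to the left of $\Gamma_t$. We normalise the tangent angle by $\theta(1,t)=\vartheta(P(t))$. For a diameter, $\vartheta(Q)=\vartheta(P)+\pi$.

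\begin{lem}\label{lem:eternal}
Let $\Gamma$ be a non-stationary eternal solution, with limits $D_\pm$ as $t\to\pm\infty$. Then $D_-$ is longer than $D_+$, and $\Gamma$ turns through a gap $I$. The direction of $N$ at the endpoints of $\Gamma_t$ always lies in $\overline I$, and every boundary point at which the direction of $N$ lies in $I$ is an endpoint of some $\Gamma_t$.
\end{lem}

\begin{proof}
The limits exist by Proposition \ref{prop:backward} and Theorem \ref{thm:LZ}. Since $L'=-E$, the diameter $D_-$ is longer than $D_+$, so the two are not parallel. We claim the following.
\begin{itemize}
\item[$(*)$] If some $\Gamma_t$ shares an endpoint with a diameter $D$, then $D$ is parallel to $D_+$ and different from it.
\end{itemize}
Indeed, $\Gamma$ is disjoint from $D$ at all later times by Proposition \ref{prop:once}. So $D_+$ does not cross $D$, and $D_+\neq D$ by Lemma \ref{lem:area}. Lemma \ref{lem:diameters} now gives $(*)$.

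Let $P_\pm$ be the limits of $P(t)$, and let $\theta_\pm=\vartheta(P_\pm)$. After a reflection we may assume that $\theta_-<\theta_+$. By $(*)$, $P(t)$ never equals $P_-$ or $P_+$, so its range is exactly $(P_-,P_+)$. Suppose that $\theta\in(\theta_-,\theta_+)$ is the direction of a diameter. One end of that diameter then has a lift in $(P_-,P_+)$, so $\theta\equiv\theta_+\pmod\pi$ by $(*)$. This rules out $\theta=\theta_-+\pi$. Hence $\theta_+-\theta_-<\pi$, and then no $\theta\in(\theta_-,\theta_+)$ is the direction of a diameter. Thus $(\theta_-,\theta_+)$ is a lift of a gap. The last two assertions follow from the description of the range of $P$, applied to both orientations of $\Gamma$.
\end{proof}

\begin{prop}\label{prop:eternal}
Let $I$ be a gap. The diameters at the two ends of $I$ have different lengths. If the direction of a diameter $D$ is the shorter end of $I$, then, modulo time translation, exactly one eternal solution turns through $I$ and converges to $D$ as $t\to\infty$.
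\end{prop}

\begin{proof}
Fix $p\in\partial\Omega$ such that the direction of $N(p)$ lies in $I$. For the moment, let $D$ be any diameter. Let $S_l$ be the set of $q\in\partial\Omega\setminus\{p\}$ for which either $\Gamma^{p,q}$ collapses to the left, or at some time $t\geq0$ the diameter $D$ is disjoint from $\Gamma^{p,q}_t$ and lies in its right region. Define $S_r$ by exchanging left and right.

Both sets are open, by Theorem \ref{thm:endpoints}, Lemma \ref{lem:dependence} and Remark \ref{rem:open}. Both are non-empty, as one sees from \eqref{eq:proper} and Lemma \ref{lem:small} by letting $q$ approach $p$ from either side. They are also disjoint. Indeed, once $D$ is disjoint from the solution it stays in the same region, by Lemma \ref{lem:intersection}, and that region cannot shrink to a point.

Since $\partial\Omega\setminus\{p\}$ is connected, some $q$ lies in neither set. The solution $\Gamma^{p,q}$ is then eternal and meets $D$ at all times $t\geq0$. It is not stationary, because $p$ is not an end of a diameter. By Lemma \ref{lem:eternal} it turns through a gap whose closure contains the direction of $N(p)$, and this gap must be $I$. So the two ends of $I$ carry different lengths, and the direction of the forward limit $D_+$ is the shorter end. If $D$ was chosen in this direction, then $D_+$ is parallel to $D$ and meets it. Hence $D_+=D$.

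Finally, suppose that two eternal solutions turn through $I$ and converge to $D$. By Lemma \ref{lem:eternal} we can translate them in time so that both have $p$ as an endpoint at time $0$. If they were then distinct, they would be disjoint for $t>0$ by Proposition \ref{prop:once}. This contradicts Lemma \ref{lem:area}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The last assertion is Proposition \ref{prop:backward}. By Theorem \ref{thm:LZ}, a maximal ancient solution therefore either contracts to a boundary point or is eternal. The first case is settled by Proposition \ref{prop:extinction}, and the second by Lemma \ref{lem:eternal} and Proposition \ref{prop:eternal}.
\end{proof}

\section{Convex and Non-convex Solutions}\label{sec:convex}

\subsection{Solutions on one side of a diameter}

The next lemma takes the place of the sharp height asymptotics of \cite{BL,BBC}. It does not require the diameter to be linearly unstable.

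\begin{lem}\label{lem:onesided}
Let two distinct ancient solutions emanate from $D$ and lie strictly on the same side of $D$ at all times. Then they are disjoint at all times.
\end{lem}

\begin{proof}
For $t\leq t_*$, write them as graphs of functions $f,\tilde f>0$ in a chart adapted to $D$. The operator $-\cL$ of \eqref{eq:jacobi}, with Neumann conditions, is a regular Sturm--Liouville operator. Let $\mu_1<\mu_2<\cdots$ be its eigenvalues and $\varphi_1>0$ its first eigenfunction, and fix $\mu_1<\mu'<\mu<\mu_2$.

Since zero solves \eqref{eq:graph}, the function $f$ solves a problem of the form \eqref{eq:linear} whose coefficients converge to those of $\partial_t-\cL$. If $t_*$ is sufficiently negative, then $e^{-\mu't}\varphi_1$ is a subsolution of this problem. Thus $e^{\mu't}\min(f/\varphi_1)$ is non-decreasing for $t\leq t_*$. After even reflection at $x=0,1$, the parabolic Harnack inequality \cite{Li} gives
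\[
\max f(\cdot,t-1)\leq C\min f(\cdot,t)\leq C'e^{-\mu't}.
\]
The same holds for $\tilde f$. So, with $w=f-\tilde f$, the positive function $M(t)=e^{\mu t}\max|w(\cdot,t)|$ tends to zero as $t\to-\infty$.

Let $t_j$ be a point at which $M$ attains its maximum over $(-\infty,-j]$, and set
\[
w_j(x,t)=\frac{w(x,t_j+t)}{\max|w(\cdot,t_j)|}.
\]
Then $|w_j|\leq e^{-\mu t}$ for $t\leq0$. By the Schauder estimates, a subsequence converges, smoothly on compact subsets of $[0,1]\times(-\infty,0]$, to a solution $w_\infty$ of \eqref{eq:jacobi} with $|w_\infty|\leq e^{-\mu t}$ and $\max|w_\infty(\cdot,0)|=1$. The $k$-th coefficient in the eigenfunction expansion of $w_\infty$ has the form $c_ke^{-\mu_kt}$, and the bound as $t\to-\infty$ forces $c_k=0$ for $k\geq2$. So $w_\infty(\cdot,0)$ is a non-zero multiple of $\varphi_1$. Hence $w(\cdot,t_j)$ has no zeros for infinitely many $j$, and Lemma \ref{lem:intersection} completes the proof.
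\end{proof}

\begin{lem}\label{lem:convex}
A non-stationary ancient solution is convex if and only if it is disjoint from its backward limit at all times. In that case its curvature never vanishes and it contracts to a point.
\end{lem}

\begin{proof}
For very negative times, write the solution as the graph of $f$ over its backward limit $D$. If it is convex, then $\kappa\neq0$ by \eqref{eq:evolution}, the strong maximum principle and the Hopf lemma. So $f_t$ has a strict sign, and as $f\to0$, so does $f$. The solution is then disjoint from $D$ at all times by Lemma \ref{lem:intersection}.

Conversely, suppose that $f>0$. Applying Lemma \ref{lem:onesided} to the solution and its time translates, we see that $f(x,\cdot)$ is injective for each $x$, and hence increasing. So $\kappa$ has a sign for very negative times, and the maximum principle preserves it.

Finally, such a solution cannot be eternal. Its forward limit would not cross $D$, and so would have the same length as $D$, contrary to Lemma \ref{lem:eternal}.
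\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}(a)]
Place $D$ horizontally and consider its upper side. Two non-stationary convex solutions which emanate from $D$ into this side can be translated in time so that they share an endpoint at some time. They then coincide, by Lemmas \ref{lem:convex} and \ref{lem:onesided}.

Suppose that such a solution $\Gamma$ exists and that another diameter $D'$ lies above $D$. Then $\Gamma_t$ lies strictly between $D$ and $D'$. The areas between $\Gamma_t$ and each of these diameters are non-decreasing by Lemma \ref{lem:area}, and their sum is constant. So both are constant, which is impossible as $\Gamma_t\to D$.

Now suppose that no diameter lies above $D$. Choose continuous paths $p_\lambda\neq q_\lambda$ in $\partial\Omega$, for $\lambda\in[0,1]$, such that $p_0$ is the left end of $D$, $q_1$ is its right end, and all the other points $p_\lambda,q_\lambda$ lie strictly above $D$. Let $\Gamma^\lambda=\Gamma^{p_\lambda,q_\lambda}$. Let $S_0$, respectively $S_1$, be the set of $\lambda$ for which the initial, respectively terminal, endpoint of $\Gamma^\lambda_t$ lies strictly below $D$ for some $t\leq0$.

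These sets are open by Theorem \ref{thm:endpoints}. If $\lambda$ lay in both, then each endpoint of $\Gamma^\lambda$ would pass through an end of $D$, contrary to Proposition \ref{prop:once}. The solution $\Gamma^0$ has a contact with $D$ at time $0$, so at earlier times its endpoints lie on opposite sides of $D$. As $q_0$ is above $D$, this gives $0\in S_0$. Similarly $1\in S_1$. Hence some $\lambda$ lies in neither set.

If this $\Gamma^\lambda$ met $D$, then by Proposition \ref{prop:once} it would cross $D$ transversally and exactly once at all very negative times, and one endpoint would be below $D$. So $\Gamma^\lambda$ lies strictly above $D$. As there is no diameter above $D$, it is not stationary and its backward limit is $D$. It is convex by Lemma \ref{lem:convex}.
\end{proof}

\subsection{Solutions which cross their backward limit}

Let $\Gamma$ be a non-convex ancient solution emanating from $D$, and let $P_D$ and $Q_D$ be the backward limits of $P(t)$ and $Q(t)$. By Lemma \ref{lem:convex} and Proposition \ref{prop:once}, the endpoints of $\Gamma_t$ lie on opposite sides of $D$ for all very negative $t$. So $P-P_D$ and $Q-Q_D$ have the same strict sign at those times. We say that $\Gamma$ \emph{leaves $D$ counterclockwise} if this sign is positive, and \emph{clockwise} otherwise.

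\begin{lem}\label{lem:leave}
Suppose that $\Gamma$ leaves $D$ counterclockwise, and let $\theta_0=\vartheta(P_D)$. Then some interval $(\theta_0,\theta_1)$ is a lift of a gap, and $\theta_0$ is its longer end. The symmetric statement holds in the clockwise case.
\end{lem}

\begin{proof}
Fix $t_1$ with $P(t_1)>P_D$ and $Q(t_1)>Q_D$. Suppose that there are diameters $D_k$ whose directions decrease strictly to $\theta_0$. They all cross $D$, so any subsequential limit meets $D$ and is parallel to it. Thus $D_k\to D$, and for large $k$ the ends of $D_k$ have lifts in $(P_D,P(t_1))$ and $(Q_D,Q(t_1))$. Each endpoint of $\Gamma$ then passes through an end of $D_k$, contrary to Proposition \ref{prop:once}. So some interval $(\theta_0,\theta_1)$ is a lift of a gap.

Suppose that $\theta_0$ is its shorter end, and let $\Gamma'$ be the eternal solution which turns through the gap and converges to $D$. Orient and lift it so that $(P',Q')\to(P_D,Q_D)$ as $t\to\infty$. After a time translation, $P'(t_1)<P(t_1)$ and $Q'(t_1)<Q(t_1)$. The backward limit of $\Gamma'$ has tangent angle $\theta_1>\theta_0$, so both inequalities are reversed for very negative $t$. Hence $P=P'$ at some time and $Q=Q'$ at some time, which again contradicts Proposition \ref{prop:once}.
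\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}(b)]
Necessity is Lemma \ref{lem:leave}. Conversely, let the direction of $D$ be the longer end of a gap, and let $\Gamma$ be an eternal solution which turns through this gap. It is non-convex by Lemma \ref{lem:convex}, and its backward limit $D_-$ is parallel to $D$. Its forward limit crosses $D$, so $\Gamma_t$ meets $D$ at all times by Lemma \ref{lem:intersection}. Therefore $D_-$ meets $D$, and $D_-=D$. The final assertion of the theorem follows because, by Lemma \ref{lem:diameters}, there are no gaps exactly when $\Omega$ has constant width.
\end{proof}

In a strictly convex domain, the backward limit can now be read off from the extinction point. For $\theta\in\R$ projecting into $\Theta$, let $D_\theta$ be the diameter oriented by $(\cos\theta,\sin\theta)$, and let $z(\theta)$ be the extinction point of the convex solution to its left.

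\begin{prop}\label{prop:portrait}
Let $\Omega$ be strictly convex and let $(\theta_0,\theta_1)$ be a lift of a gap. An ancient solution which contracts to a point of the open counterclockwise arc from $z(\theta_0)$ to $z(\theta_1)$ is non-convex, and emanates from the longer of $D_{\theta_0}$ and $D_{\theta_1}$.
\end{prop}

\begin{proof}
For $Z\in\R$, consider the ancient solution which contracts at time $0$ to the boundary point covered by $Z$. Orient it so that it collapses to the left, and choose the lifts $P_Z<Q_Z$ of its endpoints which tend to $Z$. Let $Z<Z'<Z+|\partial\Omega|$. Near time $0$ we have $P_Z<Q_Z<P_{Z'}<Q_{Z'}$. If $P_Z=P_{Z'}$ or $Q_Z=Q_{Z'}$ at some time, then $Q_Z>P_{Z'}$ at that time, and so $Q_Z=P_{Z'}$ at a later one. This would give two contact times. Hence $P_Z<P_{Z'}$ and $Q_Z<Q_{Z'}$ for all $t<0$. It follows that $\theta(Z)=\lim_{t\to-\infty}\vartheta(P_Z(t))$ is non-decreasing in $Z$. It also satisfies $\theta(Z+|\partial\Omega|)=\theta(Z)+2\pi$.

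Let $Z_i$ be the lift of $z(\theta_i)$ with $\theta(Z_i)=\theta_i$, so that $Z_0<Z_1<Z_0+|\partial\Omega|$. For $Z\in(Z_0,Z_1)$ we have $\theta(Z)\in\{\theta_0,\theta_1\}$. The corresponding solution is not convex, since it would otherwise lie to the left of $D_{\theta(Z)}$ and contract to $z(\theta_0)$ or $z(\theta_1)$. If $\theta(Z)=\theta_0$, then it leaves $D_{\theta_0}$ counterclockwise, because $P_Z>P_{Z_0}$. If $\theta(Z)=\theta_1$, then it leaves $D_{\theta_1}$ clockwise, because $Q_Z<Q_{Z_1}$. In either case, Lemma \ref{lem:leave} shows that $\theta(Z)$ is the longer end of the gap.
\end{proof}

\appendix

\section{Graphs, Intersections and Diameters}

\subsection{Adapted charts}

Let $\Sigma$ be an embedded arc. Near $\Sigma$, choose a smooth function $x$ which restricts to a diffeomorphism $\Sigma\to[0,1]$ and equals $0$ and $1$ on the two adjacent pieces of $\partial\Omega$. Choose also a defining function $\xi$ for $\Sigma$ with $\langle\nabla\xi,N\rangle=0$ on $\partial\Omega$. To find one near an endpoint, let $d$ be the distance to $\partial\Omega$ and $\sigma$ the arclength coordinate of the nearest boundary point. There $\Sigma=\{\sigma=h(d)\}$ with $h'(0)=0$, and we take $\xi=\pm(\sigma-h(d))$. Away from the endpoints we patch this with the signed distance to $\Sigma$.

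The functions $(x,\xi)$ are coordinates on a neighbourhood of $\Sigma$ in $\Omega$, and they are orthogonal along $\partial\Omega$. So the graph $\xi=f(x)$ meets $\partial\Omega$ orthogonally exactly when $f_x$ vanishes at both ends. Equating normal velocity and curvature gives \eqref{eq:graph}.

\begin{proof}[Proof of Lemma \ref{lem:dependence}]
Existence, uniqueness and the preservation of embeddedness are known \cite{St1,St2,LZ}. Arcs which are $C^1$-close to $\Sigma$ are graphs in its adapted chart. The derivative $f_x$ of a solution of \eqref{eq:graph} vanishes at $x=0,1$. Applying the maximum principle to $f$ and $f_x$, we find that the solutions remain in a compact part of the chart, with $|f_x|\leq1$, for a uniform time. Parabolic regularity \cite{Li} then bounds all their derivatives at positive times. In the equation \eqref{eq:linear} for the difference between such a solution and $\Gamma$, the coefficients can be chosen to involve the second derivatives of $\Gamma$ only, so they are uniformly bounded. The maximum principle gives uniform convergence, and interpolation gives smooth convergence at positive times. We reach time $t_2$ by repeating the argument in finitely many charts adapted to time-slices of $\Gamma$.
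\end{proof}

\subsection{Intersections}

Lemma \ref{lem:intersection} is the free boundary version of the intersection principle of Angenent \cite{An2}. It relies on the following form of Sturm's theorem, due to Angenent \cite{An1}. For Neumann conditions with general coefficients, see Chen \cite{Ch}, and Lou \cite[Theorem A, Theorem 1.1 and its proof]{Lou}.

\begin{thm}\label{thm:sturm}
Let $J$ be a compact interval, and let $w\not\equiv0$ be a smooth solution of $w_t=aw_{xx}+bw_x+cw$ on $J\times[t_1,t_2]$, where $a>0$, $b$ and $c$ are smooth. Suppose that at each end of $J$ either $w$ never vanishes or $w_x$ always vanishes. Then, for $t\in(t_1,t_2)$, the number of zeros of $w(\cdot,t)$ in $J$ is finite and non-increasing. If $w(\cdot,t_0)$ has a multiple zero, then this number is strictly larger before $t_0$ than after it.
\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:intersection}]
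Fix $t_0$ and work in a chart adapted to $\Gamma_{t_0}$. If $\Gamma'_{t_0}=\Gamma_{t_0}$, then the difference of the two graphs solves \eqref{eq:linear} near $t_0$ and has infinitely many zeros at $t_0$. It thus vanishes near $t_0$. The set of times at which the curves coincide is therefore open and closed, and so it is empty.

Hence the points of $\Gamma_{t_0}\cap\Gamma'_{t_0}$ correspond to a proper compact subset $K$ of $[0,1]$. A transversal intersection is interior and isolated, and it persists as a single intersection for nearby times. Along every other component of $K$ the curves are tangent. Such a component has an arbitrarily small interval neighbourhood $J$ in $[0,1]$, each of whose ends lies either outside $K$ or in $\{0,1\}$. Since $\Gamma'$ is embedded, for small $J$ and $t$ near $t_0$ the parts of both curves in a thin box over $J$ are graphs over $J$, and Theorem \ref{thm:sturm} applies to their difference.

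By compactness, $K$ is covered by finitely many transversal intersections and finitely many such intervals, which we may trim so that their interiors are disjoint. For $t$ near $t_0$ there are no intersections elsewhere. Adding up the contributions proves the lemma near $t_0$, and $t_0$ was arbitrary.
\end{proof}

\subsection{Diameters}

\begin{proof}[Proof of Lemma \ref{lem:diameters}]
The normals at the two ends of a diameter are opposite, so diameters cannot shrink to points, and they form a compact set. Distinct diameters have no common end. If they are disjoint, then the Gauss--Bonnet theorem shows that the two pieces of $\partial\Omega$ between them are straight, so the diameters are opposite sides of a rectangle.

Let $e_\theta=(\cos\theta,\sin\theta)$, and let $W(\theta)=\max_{p,q\in\Omega}\langle p-q,e_\theta\rangle$ be the width. This is the support function of the convex set $\Omega-\Omega$. If $\theta_0$ minimises $W$, then $\Omega-\Omega$ contains the closed disc of radius $W(\theta_0)$ about the origin. So $W(\theta_0)e_{\theta_0}=p-q$ for some $p,q\in\Omega$. These points lie on the two supporting lines orthogonal to $e_{\theta_0}$, and hence span a diameter. If $W$ is constant, this shows that $\Theta=\R/\pi\Z$. If it is not, then a longest chord is a diameter of length $\max W$, which provides a second direction.

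Finally, if $\theta_0\in\Theta$, then $W(\theta)\geq W(\theta_0)\cos(\theta-\theta_0)$ for all $\theta$. So $W'(\theta_0)=0$ whenever this derivative exists. As $W$ is Lipschitz, it is constant when $\Theta=\R/\pi\Z$.
\end{proof}

\end{document}
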